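\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\thepart}{\arabic{part}}
\numberwithin{section}{part}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fd}{\mathfrak{d}}
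\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}

\title{Super-rigidity of $J$--holomorphic maps via the second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Wendl proved that a generic compatible almost complex structure on a symplectic manifold of dimension at least six is super-rigid.
The hard step in his proof, and in its reworking by Doan and Walpuski, is an analysis of Petri's condition on jets of arbitrarily high order.
This article gives a short proof without that step.
The equations which define an equivariant Brill--Noether locus have Hessians of infinite rank, because the Green's kernel of a Cauchy--Riemann operator has a pole.
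Together with a character computation, this shows that super-rigidity fails only in codimension at least one.
\end{abstract}

\section*{Introduction}

Let $f$ be a smooth function on a Banach manifold.
Wherever $\rd f \neq 0$, the zero set of $f$ is a hypersurface.
If at a critical point the Hessian has rank at least $N$, then the nearby critical points lie in a submanifold of codimension $N$.
So, if the Hessian has infinite rank at every critical point, then the critical set is negligible, and $f^{-1}(0)$ has codimension at least one whether or not $0$ is a regular value.
The same holds for a finite system of equations, provided the hypothesis is imposed on all of their non-trivial linear combinations.

The purpose of this article is to deduce the super-rigidity theorem (Theorem~\ref{Thm_Main}) from this observation.
The theorem says that, for $J$ outside a subset of codimension at least one, no branched cover of a simple $J$--holomorphic map of index zero has infinitesimal normal deformations.
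Generic super-rigidity was conjectured by Bryan and Pandharipande \cite{BP}.
After partial results by Eftekhary \cite{Eft} and by Gerig and Wendl \cite{GW}, it was proved by Wendl \cite{Wen}.
Doan and Walpuski \cite{DW} recast his proof as an application of an equivariant Brill--Noether theory, and it is their formulation that is proved here.

Both proofs follow a strategy which goes back to Taubes \cite{Tau}.
Suppose that the normal Cauchy--Riemann operator of a cover with deck group $G$ has kernel $K \neq 0$ and cokernel $C$.
The persistence of $K$ under deformations is expressed by $\dim\Hom_G(K,C)$ equations, and these outnumber the parameters of the cover.
The difficulty is that the differentials of the equations may be linearly dependent.
Petri's condition would exclude this, but it can fail.
Wendl shows that it fails only in infinite codimension.
To do so, he passes to $\ell$--jets of operators and of solutions, stratifies tensors of such jets by rank and vanishing order, determines the kernel of the Petri map of the symbol, and proves that the rank of a certain map between spaces of polynomials grows like $\ell^2$; see \cite[Section 5]{Wen} and \cite[Sections 1.5 and 2.2]{DW}.
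The recent work of Morozov and Shelukhin \cite{MoS} on Laplace-type operators takes the same route.

The proof below keeps the strategy of Taubes and Wendl.
It differs from \cite{Wen,DW} in two respects:
\begin{enumerate}
\item
  The entire analysis of jets is replaced by Proposition~\ref{Prop_InfiniteRank}: every non-trivial linear combination of the equations has a Hessian of infinite rank.
  If the rank were finite, the integral kernel of the Hessian would be smooth.
  But its leading term contains $\bar z^k/z$ or $z^k/\bar z$.
\item
  The operator on the cover is never decomposed.
  Consequently there are no twisted operators, division algebras, orbifolds, or weighted Sobolev spaces, and no index theorem for them has to be proved.
  The number $\dim\Hom_G(K,C)$ is read off from the classical Lefschetz formula.
\end{enumerate}

The closest precedent for the first point is the work of Greilhuber and Kepplinger \cite{GK}, who show that the strong Arnold hypothesis for the Laplace--Beltrami operator fails only in infinite codimension.
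The idea of obtaining infinite codimension from the singularity of a Green's function and unique continuation should be credited to them.
Their setting is scalar, self-adjoint, and without symmetry.
Here the pole $1/z$ can be cancelled by a holomorphic factor, and the singularity has to be found in the complex anti-linear part of the kernel.
The importance of anti-linear terms is already visible in Wendl's polynomial computation.

Part~\ref{Part_Theory} contains the linear theory and Part~\ref{Part_Application} the application.
Besides basic Fredholm and elliptic theory, the proof quotes unique continuation, the Riemann--Roch and Lefschetz formulae, and the standard transversality theory of \emph{simple} maps (Theorem~\ref{Thm_Simple}).
No result of \cite{Wen}, \cite{DW}, or \cite{GK} is assumed.

\part{Brill--Noether loci to second order}
\label{Part_Theory}

Dimensions, traces, tensor products, $\Hom$, and $\End$ are taken over $\R$ unless indicated otherwise.
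Banach manifolds are metrizable and, with the one exception described in Remark~\ref{Rmk_SigmaProper}, separable.

\section{Codimension of zero sets}

\begin{definition}[{cf.~\cite[Section 1.B]{DW}}]
  \label{Def_Codimension}
  A subset $S$ of a Banach manifold $X$ has \textbf{codimension at least $c$} if it lies in the image of a $C^1$ Fredholm map $\zeta\colon Y \to X$ whose index is everywhere at most $-c$.
\end{definition}

This property passes to countable unions.
Hence, by Lindel\"of's theorem, it can be checked near each point of $S$.
A $C^1$ Fredholm map of index $i \leq c$ sends a subset of codimension at least $c$ to a subset of codimension at least $c-i$.

\begin{remark}
  \label{Rmk_SigmaProper}
  Fredholm maps are locally proper.
  Therefore $\zeta$ is \textbf{$\sigma$--proper}: $Y$ is a countable union of closed subsets on each of which $\zeta$ is proper.
  If $c \geq 1$, then $S$ is meager by the Sard--Smale theorem, which requires only this property \cite{Sma,Qui}.
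  Floer's space of almost complex structures on a non-compact manifold is not separable.
  For that space, Definition~\ref{Def_Codimension} is to be read with $\sigma$--properness of $\zeta$ in place of separability of $Y$.
\end{remark}

A symmetric bilinear form $H$ has \textbf{infinite rank} if the linear map $v \mapsto H(v,\cdot)$ does.
Equivalently, the ranks of its restrictions to finite-dimensional subspaces are unbounded.

\begin{lemma}
  \label{Lem_SecondOrder}
  Let $\sP$ be a $C^2$ Banach manifold, $W$ a finite-dimensional vector space, $\sS\colon \sP \to W$ a $C^2$ map, and $p_0 \in \sP$.
  For $B \in W^*$ set $f_B := B\circ\sS$.
  Suppose that, for every $B \neq 0$ with $\rd_{p_0}f_B = 0$, the Hessian of $f_B$ at $p_0$ has infinite rank.
  Then $p_0$ has a neighborhood $\sU$ such that $\sS^{-1}(0)\cap\sU$ has codimension at least $\dim W$.
\end{lemma}

\begin{proof}
  We may assume that $\sP$ is open in a Banach space.
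  Set $w := \dim W$, denote by $\mathbf S$ the unit sphere of a Euclidean norm on $W^*$, and consider the closed set
  \[
    \sC := \{ (p,B) \in \sP\times\mathbf S : \rd_pf_B = 0 \}.
  \]
  Given $(p_0,B_0) \in \sC$, choose $v_1,\ldots,v_{2w}$ such that the functionals $\rd^2_{p_0}f_{B_0}(v_a,\cdot)$ are linearly independent.
  The $C^1$ map $(p,B) \mapsto (\rd_pf_B(v_a))_{a=1}^{2w}$ vanishes on $\sC$ and is a submersion at $(p_0,B_0)$.
  Thus $\sC$ has codimension at least $2w$ near this point.
  Since $\mathbf S$ is compact, $p_0$ has an open neighborhood $\sU$ such that $\sC\cap(\sU\times\mathbf S)$ has codimension at least $2w$.
  The projection of this set to $\sU$ has codimension at least $2w-(w-1) > w$, and it is the set of points at which $\sS$ is not a submersion.
  The rest of $\sS^{-1}(0)\cap\sU$ is a submanifold of codimension $w$.
\end{proof}

The next lemma makes it possible to work with a finite number of derivatives until the very end.

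\begin{lemma}
  \label{Lem_Pullback}
  Let $\iota\colon X' \to X$ be a smooth map of Banach manifolds whose derivative has dense image at every point.
  If $S \subset X$ has codimension at least $c$, then so does $\iota^{-1}(S)$.
\end{lemma}

\begin{proof}
  Let $\zeta$ be as in Definition~\ref{Def_Codimension}.
  The image of $\rd\zeta$ is closed and of finite codimension, so $\iota$ is transverse to $\zeta$.
  Therefore $X'\times_X Y$ is a $C^1$ Banach manifold.
  The derivative of its projection to $X'$ has kernel and cokernel isomorphic to those of $\rd\zeta$.
  The image of this projection contains $\iota^{-1}(S)$.
  Finally, the projection is $\sigma$--proper because $\zeta$ is, and its domain is separable if $X'$ is.
\end{proof}

\section{The second variation}

Let $E$ be a complex vector bundle of rank $r \geq 1$ over a Riemann surface $\Sigma$, and set $F := \overline{\Hom}_\C(T\Sigma,E)$.
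A \textbf{real Cauchy--Riemann operator} $D\colon \Gamma(E) \to \Gamma(F)$ is an operator which in local trivializations has the form $\bar\partial + a$, with $a$ a smooth $(0,1)$--form with values in $\End(\C^r)$.
Its \textbf{pullback} $\pi^*D$ by a non-constant holomorphic map $\pi$ is locally $\bar\partial + \pi^*a$.
A \textbf{Galois cover} is a non-constant holomorphic map of closed, connected Riemann surfaces whose deck group acts transitively on the fibers.
It may be branched, and it may have degree one.

For the rest of this part, assume the following.

\begin{situation}
  \label{Sit}
  Let $\pi\colon \tilde\Sigma \to \Sigma$ be a Galois cover with deck group $G$ and set of critical values $Z$.
  Let $D$ be a real Cauchy--Riemann operator on $E \to \Sigma$.
  Set $\tilde E := \pi^*E$, $\tilde F := \overline{\Hom}_\C(T\tilde\Sigma,\tilde E)$, and $\tilde D := \pi^*D$.
  Choose $G$--invariant Hermitian metrics on $\tilde\Sigma$ and $\tilde E$, and set
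  \[
    K := \ker\tilde D \quad\text{and}\quad C := \ker\tilde D^* \cong \coker\tilde D.
  \]
  Denote by $\sA$ the space of smooth $G$--invariant sections of $\Hom(\tilde E,\tilde F)$ which vanish near $\pi^{-1}(Z)$.
  These are the pullbacks of the sections of $\Hom(E,F)$ which vanish near $Z$.
\end{situation}

The \textbf{Green's operator} $R\colon L^2\Gamma(\tilde F) \to W^{1,2}\Gamma(\tilde E)$ vanishes on $C$ and inverts $\tilde D\colon K^\perp \to C^\perp$.
It is $G$--equivariant.
With $R^*$ denoting its $L^2$--adjoint,
\begin{equation}
  \label{Eq_Green}
  \tilde DR = 1-\pr_C, \qquad R\tilde D = 1-\pr_K, \qquad \tilde D^*R^* = 1-\pr_K.
\end{equation}
By elliptic regularity, $R$ and $R^*$ act continuously on smooth sections.
By duality, they extend continuously to distributions, and \eqref{Eq_Green} continues to hold.

The Lyapunov--Schmidt reduction can be written in terms of $R$.

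\begin{lemma}
  \label{Lem_Reduction}
  For a bounded $G$--equivariant operator $T = \tilde D + A\colon W^{1,2}\Gamma(\tilde E) \to L^2\Gamma(\tilde F)$ close to $\tilde D$ set
  \[
    \sS(T) := \pr_C\, A(1+RA)^{-1}|_K \in \Hom_G(K,C).
  \]
  Then $\ker T \cong \ker\sS(T)$.
  In particular, $\dim\ker T = \dim K$ if and only if $\sS(T) = 0$.
\end{lemma}

\begin{proof}
  The equation $Tv = 0$ is equivalent to the pair $RTv = 0$ and $\pr_C Av = 0$.
  By \eqref{Eq_Green} and $\im R \perp K$, the first says that $s := (1+RA)v$ lies in $K$.
  The second then says that $\sS(T)s = 0$.
\end{proof}

The dual of $\Hom_G(K,C)$ is $(K\otimes C)^G$, with $B = \sum_i s_i\otimes t_i$ acting by $B(S) = \sum_i\langle Ss_i,t_i\rangle_{L^2}$.
For $A \in \sA$,
\begin{equation}
  \label{Eq_Expansion}
  B(\sS(\tilde D + A)) = \sum_i \langle As_i,t_i\rangle_{L^2} - \tfrac12 H_B(A,A) + O(\|A\|_{C^0}^3)
\end{equation}
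with
\[
  H_B(A,A') := \sum_i \langle (A'RA + ARA')s_i,t_i\rangle_{L^2}.
\]
Petri's condition asks for the linear term in \eqref{Eq_Expansion} to be non-zero whenever $B \neq 0$.
This can fail.
For the quadratic term, however, there are no exceptions.

\begin{prop}
  \label{Prop_InfiniteRank}
  For every non-zero $B \in (K\otimes C)^G$ the form $H_B$ on $\sA$ has infinite rank.
\end{prop}

\begin{proof}
  Write $B = \sum_i s_i\otimes t_i$ with the $s_i$ linearly independent and $t_1 \neq 0$.
  For vectors $v$ and $t$ denote by $vt^*$ the real linear map $\langle t,\cdot\rangle v$.
  Set
  \[
    B(x,y) := \sum_i s_i(x)\,t_i(y)^* \quad\text{and}\quad
    h(A) := \sum_i \big( (RAs_i)\,t_i^* + s_i\,(R^*A^*t_i)^* \big).
  \]
  For $A \in \sA$ the section $h(A)$ of $\Hom(\tilde F,\tilde E)$ is smooth and $G$--invariant, and
  \[
    H_B(A,A') = \int_{\tilde\Sigma} \tr(A'h(A)).
  \]
  Taking $A'$ to be $h(A)^*$ times an invariant cut-off function shows that $H_B(A,\cdot) = 0$ only if $h(A) = 0$.

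  Suppose that $H_B$ has finite rank.
  Then $h(\sA)$ is a finite-dimensional space of smooth sections, and so it is closed in the space of distributions.
  The map $h$ extends continuously to distributions.
  Consequently, \emph{$h(A)$ is smooth for every distributional limit $A$ of elements of $\sA$.}
  We show that this is false for Dirac distributions.

  \medskip\noindent
  \textbf{Step 1.} \emph{The leading terms of $B$.}

  Choose $x \notin \pi^{-1}(Z)$ with $t_1(x) \neq 0$.
  Choose a holomorphic coordinate $z$ centered at $x$ and a local unitary frame of $\tilde E$.
  Tensoring with $\rd\bar z/|\rd\bar z|$ gives a unitary frame of $\tilde F$.
  In these frames
  \[
    \tilde D = c\,(\partial_{\bar z} + a) \quad\text{and}\quad \tilde D^* = c\,(-\partial_z + b),
  \]
  with $c$ a smooth positive function and $a,b$ smooth maps to $\End(\C^r)$.
  Regard complex numbers as elements of $\End(\C^r)$, so that $z^* = \bar z$.

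  The section $B(\cdot,x)t_1(x) = \sum_i \langle t_i(x),t_1(x)\rangle s_i$ is a non-zero element of $K$.
  By unique continuation \cite[Section 2.3]{MS}, it does not vanish to infinite order at $x$.
  Hence the smaller of the vanishing orders of $B(z,0)$ and $B(0,z)$ at $z=0$ is a finite number $k \geq 0$.
  Since $B(z,0)$ is annihilated by $\partial_{\bar z}+a$, its Taylor term of degree $k$ is holomorphic.
  Likewise, that of $B(0,z)^*$ is anti-holomorphic.
  Therefore
  \begin{equation}
    \label{Eq_LeadingB}
    B(z,0) = z^kP + O(|z|^{k+1}) \quad\text{and}\quad B(0,z) = Qz^k + O(|z|^{k+1})
  \end{equation}
  with $P,Q \in \End(\C^r)$ not both zero.

  \medskip\noindent
  \textbf{Step 2.} \emph{The leading term of $h$ on a Dirac distribution.}

  The distribution $\delta_x := c\,\partial_{\bar z}(z^{-1}) = c\,\partial_z(\bar z^{-1})$ is a positive multiple of the Dirac distribution at $x$.
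  Define $\End(\C^r)$--valued distributions $\Phi$ and $\Psi$ near $x$ by $\Phi v := R(\delta_xv)$ and $\Psi v := R^*(\delta_xv)$ for $v \in \C^r$.
  By \eqref{Eq_Green}, $\tilde D(\Phi - z^{-1})$ differs from $-caz^{-1} \in L^{3/2}$ by a smooth function.
  Elliptic regularity gives $\Phi - z^{-1} \in W^{1,3/2} \subset L^2$ near $x$.
  The same argument applies to $\Psi + \bar z^{-1}$.
  Thus, near $x$,
  \begin{equation}
    \label{Eq_LeadingR}
    \Phi - z^{-1} \in L^2 \quad\text{and}\quad \Psi^* + z^{-1} \in L^2.
  \end{equation}

  Let $\alpha \in \End(\C^r)$.
  The distribution $\sum_{g\in G} g\cdot(\delta_x\alpha)$ is a limit of elements of $\sA$, so its image under $h$ is smooth.
  The summands with $g \neq 1$ are supported away from $x$.
  By \eqref{Eq_Green} and elliptic regularity, their images are smooth near $x$.
  Hence
  \[
    f := h(\delta_x\alpha) = \Phi(z)\,\alpha\,B(0,z) + B(z,0)\,\alpha\,\Psi(z)^*
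  \]
  is smooth near $z = 0$.
  On the other hand, by \eqref{Eq_LeadingB} and \eqref{Eq_LeadingR},
  \[
    f = z^{-1}\alpha Qz^k - z^kP\alpha z^{-1} + |z|^k\eta \quad\text{with}\quad \eta \in L^2.
  \]

  \medskip\noindent
  \textbf{Step 3.} \emph{The contradiction.}

  Denote by $X''$ the complex anti-linear part of $X \in \End(\C^r)$.
  It satisfies $(\lambda X\mu)'' = \lambda\bar\mu X''$ for $\lambda,\mu \in \C$.
  In polar coordinates $z = \rho e^{i\theta}$, therefore,
  \[
    \rho^{-k}f'' = \rho^{-1}e^{-i(k+1)\theta}(\alpha Q)'' - \rho^{-1}e^{i(k+1)\theta}(P\alpha)'' + \eta''.
  \]
  Take the Fourier coefficients in $\theta$ of frequency $\pm(k+1)$.
  Those of the smooth function $f''$ are $O(\rho^{k+1})$, because its Taylor polynomial of degree $k$ does not contain these frequencies.
  Those of $\eta''$ are square-integrable with respect to $\rho\,\rd\rho$ near $\rho = 0$, whereas $\rho^{-1}$ is not.
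  It follows that $(\alpha Q)'' = (P\alpha)'' = 0$.

  So $\alpha Q$ and $P\alpha$ are complex linear for every real linear $\alpha$.
  Since $P$ and $Q$ are not both zero, $\alpha$ can be chosen so that one of these maps has real rank one.
  A complex linear map has even real rank: a contradiction.
\end{proof}

\begin{theorem}
  \label{Thm_Loci}
  Let $\sP$ be a $C^2$ Banach manifold and $p_0 \in \sP$.
  Let $(T_p)_{p\in\sP}$ be a $C^2$ family of bounded $G$--equivariant operators $W^{1,2}\Gamma(\tilde E) \to L^2\Gamma(\tilde F)$ with $T_{p_0} = \tilde D$.
  Suppose that for every finite-dimensional subspace $V \subset \sA$ there is a $C^2$ map $\gamma$ from a neighborhood of $0 \in V$ to $\sP$ with
  \[
    \gamma(0) = p_0 \quad\text{and}\quad T_{\gamma(A)} = \tilde D + A.
  \]
  Then, near $p_0$, the set $\{ p \in \sP : \dim\ker T_p = \dim K \}$ has codimension at least $\dim\Hom_G(K,C)$.
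\end{theorem}

\begin{proof}
  By Lemma~\ref{Lem_Reduction}, near $p_0$ this is the zero set of $p \mapsto \sS(T_p)$.
  Suppose that $B \neq 0$ and that $p_0$ is a critical point of $f_B(p) := B(\sS(T_p))$.
  Then $\rd_0\gamma$ pulls the Hessian of $f_B$ back to the Hessian of $f_B\circ\gamma$, which is $-H_B|_V$ by \eqref{Eq_Expansion}.
  By Proposition~\ref{Prop_InfiniteRank}, the rank of $H_B|_V$ is unbounded as $V$ varies.
  Thus Lemma~\ref{Lem_SecondOrder} applies.
\end{proof}

\section{Counting the equations}

The following is a form of the Chevalley--Weil formula \cite{CW}.
It takes the place of the twisted index formulae in \cite[Section 4]{Wen} and \cite[Section 2.B]{DW}.

\begin{prop}
  \label{Prop_Count}
  If $\ind D = 0$, $K \neq 0$, and $G$ acts faithfully on $K$, then
  \[
    \dim\Hom_G(K,C) \geq r\cdot\#Z + 1.
  \]
\end{prop}

\begin{proof}
  Denote by $\chi_K$ and $\chi_C$ the characters of the real representations $K$ and $C$, and by $G_x$ the stabilizer of $x \in \tilde\Sigma$.
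  The equivariant index $\vartheta := \chi_K - \chi_C$ is unchanged if $D$ is replaced by its complex linear part, since this is a compact perturbation.
  That part is the Dolbeault operator of a holomorphic structure on $E$.

  Let $g \neq 1$.
  At a fixed point $x$ it acts trivially on $\tilde E_x$, and on $T_x^*\tilde\Sigma$ by a root of unity $\lambda_x \neq 1$.
  According to the holomorphic Lefschetz formula \cite[Section 4]{AB}, the complex trace of $g$ on $H^0(\tilde E) - H^1(\tilde E)$ is $\sum_{gx=x} r/(1-\lambda_x)$.
  The real trace is twice the real part of this, and $2\operatorname{Re}\frac{1}{1-\lambda_x} = 1$.
  Hence
  \[
    \vartheta(g) = r\cdot\#\{x \in \tilde\Sigma : gx = x\}.
  \]
  By the Riemann--Roch and Riemann--Hurwitz formulae,
  \[
    \vartheta(1) = |G|\ind D - r\sum_{x\in\tilde\Sigma}(|G_x|-1) = -r\sum_{x\in\tilde\Sigma}(|G_x|-1).
  \]
  Therefore
  \begin{align*}
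    \dim\Hom_G(K,C) - \dim\End_G(K)
    &= -\frac{1}{|G|}\sum_{g\in G}\chi_K(g)\vartheta(g) \\
    &= \frac{r}{|G|}\sum_{x\in\tilde\Sigma}\,\sum_{g\in G_x}\big(\dim K - \chi_K(g)\big) \\
    &= r\sum_{x\in\tilde\Sigma}\frac{|G_x|}{|G|}\dim(K/K^{G_x}).
  \end{align*}
  Over each point of $Z$ there are $|G|/|G_x|$ points $x$.
  For these $G_x \neq 1$, and so $K^{G_x} \neq K$ by faithfulness.
  Finally, $\dim\End_G(K) \geq 1$.
\end{proof}

Faithfulness can always be arranged by minimizing the degree; a reduction of this kind also appears in \cite{Wen}.

\begin{lemma}
  \label{Lem_Faithful}
  Suppose that $\ker\phi^*D \neq 0$ for some non-constant holomorphic map $\phi$ from a closed, connected Riemann surface to $\Sigma$.
  Then the Galois cover $\pi$ can be chosen such that $K \neq 0$ and $G$ acts faithfully on $K$.
\end{lemma}

\begin{proof}
  The Galois closure of $\phi$ factors through $\phi$, and so it has $K \neq 0$.
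  Among all Galois covers with $K \neq 0$ choose one of least degree.
  Let $N$ be the kernel of the action of $G$ on $K$.
  The elements of $K$ descend to continuous sections over the Galois cover $\tilde\Sigma/N \to \Sigma$, which solve the pulled-back equation away from finitely many points.
  Being bounded, they are weak solutions everywhere, and hence smooth solutions.
  By minimality, $N = 1$.
\end{proof}

\part{Application to super-rigidity}
\label{Part_Application}

Throughout this part, $(M,\omega)$ is a symplectic manifold of dimension $2n \geq 6$.

\section{The super-rigidity theorem}

The domain of a $J$--holomorphic map $u\colon (\Sigma,j) \to (M,J)$ is always closed and connected.
A \textbf{multiple cover} of $u$ is its composition with a holomorphic map of degree at least two.
The map $u$ is \textbf{simple} if it is neither constant nor a multiple cover.
Its \textbf{index} is
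\[
  \ind(u) := (n-3)\chi(\Sigma) + 2\langle u^*c_1(M,J),[\Sigma]\rangle.
\]
In terms of a torsion-free connection $\nabla$, the linearized Cauchy--Riemann operator at $u$ is
\begin{equation}
  \label{Eq_Linearization}
  \fd_{u,J}\xi = \tfrac12\big(\nabla\xi + J\circ\nabla\xi\circ j + (\nabla_\xi J)\circ\rd u\circ j\big).
\end{equation}
For non-constant $u$, the image of $\rd u$ lies in a unique complex line subbundle $Tu \subset u^*TM$.
The operator $\fd_{u,J}$ preserves $Tu$ and induces the \textbf{normal Cauchy--Riemann operator} $\fd^N_{u,J}$ on $Nu := u^*TM/Tu$.

Only covers of embeddings will be needed.
If $u$ is an embedding, then $Nu$ is its normal bundle, of complex rank $n-1$, and $\ind\fd^N_{u,J} = \ind(u)$ by the Riemann--Roch formula.
For a non-constant holomorphic map $\phi$ to $\Sigma$ one has $N(u\circ\phi) = \phi^*Nu$ and, by \eqref{Eq_Linearization},
\begin{equation}
  \label{Eq_NormalPullback}
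  \fd^N_{u\circ\phi,J} = \phi^*\fd^N_{u,J}.
\end{equation}

\begin{definition}
  \label{Def_SuperRigid}
  A non-constant $J$--holomorphic map $u$ is \textbf{rigid} if $\ker\fd^N_{u,J} = 0$.
  An almost complex structure $J$ is \textbf{super-rigid} if:
  \begin{enumerate}
  \item
    \label{It_Index}
    No simple $J$--holomorphic map has negative index.
  \item
    \label{It_Embedded}
    The simple $J$--holomorphic maps of index zero are embeddings, and any two of them have disjoint images unless one is a reparametrization of the other.
  \item
    \label{It_Rigid}
    The simple $J$--holomorphic maps of index zero, and all their multiple covers, are rigid.
  \end{enumerate}
\end{definition}

For an $\omega$--compatible $J$, denote by $\mathbf E_J \subset \End(TM)$ the bundle of endomorphisms which anti-commute with $J$ and are symmetric with respect to the metric $\omega(\cdot,J\cdot)$.
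The compatible almost complex structures near $J$ are parametrized by the small sections $\hat J$ of $\mathbf E_J$ via
\begin{equation}
  \label{Eq_Cayley}
  \kappa_J(\hat J) := (1+\tfrac12J\hat J)J(1+\tfrac12J\hat J)^{-1} = J + \hat J + O(|\hat J|^2).
\end{equation}

\begin{definition}[Floer \cite{Flo}]
  Fix a smooth compatible $J_0$, a sequence $\varepsilon = (\varepsilon_k)_{k \geq 0}$ in $(0,1)$, and a small $\delta > 0$.
  Denote by $\sJ(M,\omega)$ the Banach manifold of all $\kappa_{J_0}(\hat J)$ with $\hat J \in \Gamma(\mathbf E_{J_0})$ and
  \[
    \|\hat J\|_{C^\infty_\varepsilon} := \sum_{k=0}^\infty \varepsilon_k\|\nabla^k\hat J\|_{C^0} < \delta.
  \]
\end{definition}

As in \cite{DW}, $\varepsilon$ is assumed to decay sufficiently fast.
All that is used here is that the sections of finite norm are $C^\infty_{\mathrm{loc}}$--dense.
To ensure this, choose a dense sequence $(\hat J_m)_{m \geq 0}$ of compactly supported sections and require $\varepsilon_k\max_{m\leq k}\|\nabla^k\hat J_m\|_{C^0} \leq 2^{-k}$.

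\begin{theorem}[{Wendl \cite{Wen}, in the formulation of \cite[Section 2.1]{DW}}]
  \label{Thm_Main}
  The set of those $J \in \sJ(M,\omega)$ which are not super-rigid has codimension at least one.
\end{theorem}

The next two sections prove this theorem.

\section{Simple maps and flexibility}

Fix a compact domain $M' \subset M$ with smooth boundary; if $M$ is closed, take $M' = M$.
Fix $\ell \geq 10$, and denote by $\sJ^\ell$ the separable Banach manifold of compatible almost complex structures of class $C^\ell$ on $M'$.
For $J \in \sJ^\ell$ only maps into the interior of $M'$ are considered.

The following summarizes the standard transversality theory of simple maps, on which \cite{Wen} and \cite{DW} also rely.
See \cite[Propositions 3.2.1 and 3.4.2]{MS} for the universal moduli space and its evaluation maps, \cite{OZ} and \cite[Proposition A.4]{IP} for embeddedness, and \cite[Section 3.1]{Wen10} for Teichm\"uller slices.

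\begin{theorem}
  \label{Thm_Simple}
  \leavevmode
  \begin{enumerate}
  \item
    \label{It_SimpleBad}
    The set of $J \in \sJ^\ell$ violating (\ref{It_Index}) or (\ref{It_Embedded}) in Definition~\ref{Def_SuperRigid} has codimension at least two.
  \item
    \label{It_SimpleCharts}
    There is a countable collection of triples $(\Sigma,Z,\sB)$ with the following properties.
    \begin{enumerate}
    \item
      $\Sigma$ is a closed, connected surface, $Z \subset \Sigma$ is finite, and $\sB$ is a Banach manifold of pairs $(j,u)$.
      Here $j$ varies in a smooth finite-dimensional family of smooth complex structures on $\Sigma$ which all agree on a neighborhood of $Z$, and $u$ varies in a submanifold of $W^{3,4}(\Sigma,M) \subset C^2(\Sigma,M)$.
    \item
      The set
      \[
        \sP := \{ (J,j,u) \in \sJ^\ell\times\sB : u \text{ is a $J$--holomorphic embedding of index zero} \}
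      \]
      is a $C^2$ submanifold, and the projection $\Pi\colon \sP \to \sJ^\ell$ is Fredholm of index $2\cdot\#Z$.
    \item
      For $J \in \sJ^\ell$, every $J$--holomorphic embedding of index zero with a given finite subset of its domain can be reparametrized so that it lies in one of the $\sP$ and the subset becomes $Z$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

\begin{remark}
  The underlying counts are as follows.
  In (\ref{It_SimpleBad}), indices of maps are even, while double points, intersection points, and critical points of index zero maps are parametrized by Fredholm maps to $\sJ^\ell$ of index $4-2n$, $4-2n$, and $2-2n$.
  The $\sP$ in (\ref{It_SimpleCharts}) are the usual local models of the universal moduli space with $\#Z$ marked points.
  To obtain them, mark three further points, let $j$ vary in one of countably many Teichm\"uller slices which are constant near the marked points, and require $u$ to send each of the three points to a codimension two submanifold taken from a countable supply.
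  The slice has dimension $-3\chi(\Sigma) + 2\cdot\#Z + 6$ and the constraints have codimension $6$, which gives the index $\ind(u) + 2\cdot\#Z$.
\end{remark}

Every zeroth order perturbation of the normal operator comes from a perturbation of $J$.
The construction is the same as in \cite{Wen} and \cite[Section 2.2]{DW}.

\begin{lemma}
  \label{Lem_Flexible}
  Let $J \in \sJ^\ell$ be smooth and let $u\colon (\Sigma,j) \to (M',J)$ be a $J$--holomorphic embedding.
  Let $V$ be a finite-dimensional space of smooth sections of $\Hom(Nu,\overline{\Hom}_\C(T\Sigma,Nu))$.
  There is a smooth map $A \mapsto J^A$ from a neighborhood of $0 \in V$ to $\sJ^\ell$ such that $J^0 = J$, $J^A = J$ along $u(\Sigma)$, and
  \[
    \fd^N_{u,J^A} = \fd^N_{u,J} + A.
  \]
\end{lemma}

\begin{proof}
  Split $u^*TM = T\Sigma\oplus Nu$ orthogonally.
  For $A \in V$ and $\xi \in (Nu)_x$ the map $y_\xi := -2(A\xi)\circ j\colon T_x\Sigma \to (Nu)_x$ is anti-linear.
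  Hence $y_\xi + y_\xi^*$ lies in $\mathbf E_J$.
  Using a tubular neighborhood and a cut-off function, choose $\hat J^A \in \Gamma(\mathbf E_J)$, depending linearly on $A$, which vanishes along $u(\Sigma)$ and has normal derivative $\nabla_\xi\hat J^A = y_\xi + y_\xi^*$.
  Set $J^A := \kappa_J(\hat J^A)$.
  By \eqref{Eq_Cayley}, $J^A$ agrees with $J + \hat J^A$ to first order along $u(\Sigma)$.
  By \eqref{Eq_Linearization}, $\fd^N_{u,J^A}\xi - \fd^N_{u,J}\xi = \frac12y_\xi\circ j = A\xi$.
\end{proof}

\section{The codimension of non-rigid covers}

Let $(\Sigma,Z,\sB)$ and $\sP$ be as in Theorem~\ref{Thm_Simple}, and write $p = (J_p,j_p,u_p)$ for $p \in \sP$.
A normal subgroup of $\pi_1(\Sigma\setminus Z)$ with finite quotient $G$ determines a branched cover $\pi\colon \tilde\Sigma \to \Sigma$ with deck group $G$.
Since the $j_p$ agree near $Z$, there is a single smooth structure on $\tilde\Sigma$ for which the $\pi^*j_p$ form a smooth family of complex structures.
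Call $\pi$ \textbf{admissible} if it is branched over every point of $Z$.
There are countably many admissible covers.
Up to isomorphism, they include every Galois cover of $(\Sigma,j_p)$ whose set of critical values is $Z$.

\begin{definition}
  For an admissible $\pi$ and $d \geq 1$, denote by $\sW_{\pi,d}$ the set of $p \in \sP$ such that $J_p$ is smooth and $\ker\pi^*\fd^N_{u_p,J_p}$ is a faithful representation of $G$ of dimension $d$.
\end{definition}

\begin{prop}
  \label{Prop_Walls}
  $\sW_{\pi,d}$ has codimension at least $2\cdot\#Z + 1$ in $\sP$.
\end{prop}

\begin{proof}
  It suffices to prove this near each $p_0 = (J,j,u) \in \sW_{\pi,d}$.
  Since $J$ is smooth, so is $u$.
  Thus $E := Nu$, $D := \fd^N_{u,J}$, and $\pi$ are as in Situation~\ref{Sit}, with $r = n-1 \geq 2$ and $\ind D = 0$.

  We first transfer the nearby operators to fixed spaces.
  Regard $E$ as the orthogonal complement of $T\Sigma$ in $u^*TM$.
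  For $p$ near $p_0$, transport $E$ along the short geodesics from $u$ to $u_p$, project to $Nu_p$, and take the complex linear part of the resulting map.
  This gives a complex isomorphism $\psi_p\colon E \to Nu_p$.
  It is the identity if $u_p = u$ and $J_p = J$ along $u(\Sigma)$.
  In terms of a fixed complex connection $\nabla$ on $E$,
  \[
    \psi_p^{-1}\fd^N_{u_p,J_p}\psi_p\,\xi = \tfrac12(\nabla\xi + i\nabla\xi\circ j_p) + a_p\xi
  \]
  for a continuous $1$--form $a_p$ with values in $\End(E)$.
  The value of $a_p$ at $x$ is a smooth function of $j_p(x)$, the derivatives of $u_p$ at $x$ up to order two, and those of $J_p$ at $u_p(x)$ up to order one.
  Therefore $p \mapsto a_p$ is a $C^2$ map with respect to the $C^0$--norm.
  Define $T_p\colon W^{1,2}\Gamma(\tilde E) \to L^2\Gamma(\tilde F)$ by
  \[
    T_p\xi := \big(\tfrac12(\nabla\xi + i\nabla\xi\circ\pi^*j_p) + (\pi^*a_p)\xi\big)^{0,1},
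  \]
  where the $(0,1)$--part is taken with respect to $\pi^*j$.
  This is a $C^2$ family of $G$--equivariant operators with $T_{p_0} = \tilde D$.
  For $p$ near $p_0$, taking this $(0,1)$--part is injective on the $(0,1)$--forms of $\pi^*j_p$.
  Hence $\dim\ker T_p = d = \dim K$ for all $p \in \sW_{\pi,d}$ near $p_0$.

  The elements of $\sA$ are pulled back from $\Sigma$.
  So, by Lemma~\ref{Lem_Flexible}, the maps $\gamma(\pi^*A) := (J^A,j,u)$ satisfy the hypothesis of Theorem~\ref{Thm_Loci}.
  By that theorem and Proposition~\ref{Prop_Count}, near $p_0$ the set $\sW_{\pi,d}$ has codimension at least
  \[
    \dim\Hom_G(K,C) \geq (n-1)\cdot\#Z + 1 \geq 2\cdot\#Z + 1. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
  Denote by $\sW(M') \subset \sJ^\ell$ the union of the set in Theorem~\ref{Thm_Simple}(\ref{It_SimpleBad}) and the countably many sets $\Pi(\sW_{\pi,d})$.
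  Since $\Pi$ has index $2\cdot\#Z$, Proposition~\ref{Prop_Walls} shows that $\sW(M')$ has codimension at least one.

  Exhaust $M$ by a sequence of compact domains $M'$.
  We claim that every smooth compatible $J$ which is not super-rigid satisfies $J|_{M'} \in \sW(M')$ for one of them.
  This is clear if $J$ violates (\ref{It_Index}) or (\ref{It_Embedded}) in Definition~\ref{Def_SuperRigid}.
  Otherwise, by \eqref{Eq_NormalPullback}, there are a $J$--holomorphic embedding $u$ of index zero and a non-constant holomorphic map $\phi$ with $\ker\phi^*\fd^N_{u,J} \neq 0$.
  Choose $M'$ with the image of $u$ in its interior.
  Let $\pi$ be the Galois cover provided by Lemma~\ref{Lem_Faithful}.
  Apply Theorem~\ref{Thm_Simple}(\ref{It_SimpleCharts}) to $u$ and the set of critical values of $\pi$.
  After reparametrization, $\pi$ is admissible and $(J|_{M'},j,u) \in \sW_{\pi,d}$ for some $d \geq 1$.
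  This proves the claim.

  In the charts given by $\kappa_{J_0}$, the restriction map $\sJ(M,\omega) \to \sJ^\ell$ is given by a bounded linear map with dense image.
  By Lemma~\ref{Lem_Pullback}, the preimage of $\sW(M')$ in $\sJ(M,\omega)$ has codimension at least one.
  The union of these countably many preimages contains every $J \in \sJ(M,\omega)$ which is not super-rigid.
\end{proof}

\begin{remark}
  The proof also shows that the super-rigid $J$ are comeager in the space of all smooth compatible almost complex structures with the $C^\infty_{\mathrm{loc}}$ topology.
  Indeed, $\sW(M')$ does not depend on $J_0$ or $\varepsilon$.
  It lies in the image of a Fredholm map of negative index, and by Remark~\ref{Rmk_SigmaProper} this image is a countable union of closed subsets of $\sJ^\ell$.
  The preimage of each of these is closed in the $C^\infty_{\mathrm{loc}}$ topology.
  It has no interior point $J_0$, because by Lemma~\ref{Lem_Pullback} it meets Floer's space centered at $J_0$ in a meager subset.
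\end{remark}

\end{document}
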